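\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Half of the Kerdock Design Is a Smallest Pauli Mixing 2-Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard exact unitary $2$-designs in dimension $N$ combine a random Pauli matrix with a Clifford operator drawn uniformly from a \emph{Pauli mixing} family.
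The Kerdock design is of this kind and has $N^5-N^3$ elements, whereas the lower bound of Gross, Audenaert and Eisert is $N^4-N^2$.
We close this gap for every number of qubits.
For $N=2^m$ we prove that the size of every design of this kind is a multiple of $(N^5-N^3)/2$, and that an explicit half of the Kerdock design attains this value.
The lower bound comes from the two weights in a coset of the first order Reed--Muller code, and it extends to a bound on the frame potential of smaller ensembles.
Next, we consider an odd prime dimension $p$, and show that every subset of the Clifford group that is a $2$-design contains more than one twentieth of the group.
The minimum size is therefore of order $p^5$.
Equivalently, a subset of $\SL(2,p)$ that sends each nonzero vector to each nonzero vector exactly $\lambda\ge1$ times must have $\lambda>p/20$.
Bamberg and Mattheus recently excluded $\lambda=1$ for $p\ge13$.
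\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{any} quantum protocols call for a random unitary operator but depend only on its moments of order two.
In such protocols the Haar measure can be replaced by a finite ensemble with the same moments, called a \emph{unitary $2$-design}~\cite{Dankert}.
The size of the ensemble is a resource.
It is the number of measurement outcomes in optimal process tomography~\cite{Scott}, and its logarithm is the key length in non-malleable encryption~\cite{ABW}.

The usual way to build an exact design in prime power dimension $N$ has two steps.
One applies a uniformly random Pauli matrix, and then a random Clifford operator from a family that spreads every non-identity Pauli matrix evenly over all of them.
Such a family is called \emph{Pauli mixing} (see Section~\ref{sec:clifford} for definitions).
Chau~\cite{Chau} observed that the group $\SL(2,N)$ has this property, and Cleve et al.~\cite{Cleve} found near-linear circuits for the resulting design on qubits.
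Can, Rengaswamy, Calderbank and Pfister~\cite{Can} identified this group with symmetries of the Kerdock code, and derived the design property from its transitive action on Pauli matrices.
We follow them in calling it the \emph{Kerdock design}.
It has $N^5-N^3$ elements.

Gross, Audenaert and Eisert~\cite{GAE} asked for the smallest size of a $2$-design.
They proved the general lower bound $N^4-2N^2+2$, and conjectured that it is tight in leading order.
A design built in two steps as above has size $\lambda(N^4-N^2)$ for a positive integer $\lambda$, and the value at $\lambda=1$ is their \emph{Clifford bound}.
The Kerdock design has $\lambda=N$.
Subgroups give $\lambda=1$ in dimensions $2,3,5,7,11$~\cite{Chau} and $\lambda=2$ in dimension $9$~\cite{GAE}; Roy and Scott~\cite{RoyScott} survey these examples and point out the remaining factor of $N$.

A Pauli mixing family need not be a group, and without that assumption the known obstructions concern the smallest value of $\lambda$.
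M\"uller and Nagy~\cite{MN} excluded $\lambda=1$ on two or more qubits.
Bamberg and Mattheus~\cite{BM} recently excluded $\lambda=1$ in prime dimension $p\ge13$.
Both results leave room for designs with bounded $\lambda$, and hence of size $O(N^4)$.
We show that the least $\lambda$ is exactly $N/2$ on qubits, and that it has order $p$ for subsets of the Clifford group in prime dimension $p$.

\section{Main Ideas and Discussion}
\label{sec:ideas}

We work in the setting of~\cite{Can}.
There the design property is reduced to transitivity on Pauli matrices, and cosets of the first order Reed--Muller code $\text{RM}(1,m)$ are exponentiated to give orthogonal bases that are permuted by the symmetry group.
We use the same reduction, and a similar basis appears on the space $\F_2^{2m}$ that labels the Pauli matrices.
The symplectic form on this space determines a coset of $\text{RM}(1,2m)$, and exponentiating the coset gives an orthogonal basis that is permuted by \emph{every} symplectic matrix.
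Its words have two different weights, so the basis splits into two classes.
A Pauli mixing family must mix each class evenly, and its size must be divisible by the sizes of both.

An \emph{ensemble} will always be a finite nonempty multiset in the Clifford group $\Cliff_N$, taken modulo scalars.
It is sampled uniformly, and its size is counted with multiplicity.
It is \emph{Pauli invariant} if it is unchanged under multiplication by Pauli matrices.
The Pauli invariant $2$-designs are precisely the designs built in two steps as above (Lemma~\ref{lem:mixing}).
We prove the main theorem here, using the results of Sections~\ref{sec:clifford}--\ref{sec:half}.

\begin{theorem}
\label{thm:qubits}
Let $N=2^m$ with $m\ge1$.
\begin{enumerate}
\item[(a)] The size of every Pauli invariant $2$-design in $\Cliff_N$ is a multiple of $(N^5-N^3)/2$.
\item[(b)] The Kerdock design contains a Pauli invariant $2$-design with exactly $(N^5-N^3)/2$ elements, and $\Cliff_N$ is a disjoint union of Pauli invariant $2$-designs of this size.
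\end{enumerate}
\begin{IEEEproof}
(a) The design consists of all Clifford operators lying over a multiset $S$ of symplectic matrices, and it has size $N^2|S|$.
Its frame potential is $2$ by~\eqref{eq:potential}.
Theorem~\ref{thm:potential} then shows that $|S|$ is divisible by both $\frac N2(N+1)$ and $\frac N2(N-1)$.
Since $N+1$ and $N-1$ are coprime, $|S|$ is a multiple of $\frac N2(N^2-1)$.

(b) Theorem~\ref{thm:half} gives a Pauli mixing set $S_0$ that contains half of the elements of $\SL(2,N)$.
The whole group is Pauli mixing, and therefore so is the complement $S_1$ of $S_0$ in it.
Multiplication by a fixed symplectic matrix preserves Pauli mixing.
Hence the sets $FS_0$ and $FS_1$, where $F$ runs through representatives of the left cosets of $\SL(2,N)$, partition $\Sp(2m,\F_2)$ into Pauli mixing sets of size $(N^3-N)/2$.
By Lemma~\ref{lem:mixing} each of them determines a $2$-design of the required size.
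\end{IEEEproof}
\end{theorem}

\begin{table}[t]
\caption{\label{tab:sizes}Sizes of Pauli invariant $2$-designs on $m$ qubits.}
\centering
\begin{tabular}{c|r|r|r}
$m$ & Clifford bound & Exact minimum & Kerdock design\\ \hline
$1$ & $12$ & $12$ & $24$\\
$2$ & $240$ & $480$ & $960$\\
$3$ & $4032$ & $16128$ & $32256$\\
$4$ & $65280$ & $522240$ & $1044480$
\end{tabular}
\end{table}

Table~\ref{tab:sizes} lists the first values.
Part (a) allows arbitrary symplectic matrices, and it allows repetitions.
It therefore applies to any sampler that turns a uniformly random seed into a Pauli invariant Clifford $2$-design.
The least possible entropy of the seed is $5m-1-o(1)$ bits, where the Clifford bound gives only about $4m$.

Section~\ref{sec:forms} proves the divisibility in a quantitative form, which bounds the frame potential of every Pauli invariant ensemble.
It uses the classical fact that a binary symplectic matrix fixes as many quadratic forms as vectors (see~\cite{Inglis}), for which we include the short proof.
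The closest earlier argument is that of M\"uller and Nagy~\cite{MN}, who exclude $\lambda=1$ by a parity count with an elliptic quadric.
Our argument replaces their factor $2$ by the factor $2^{m-1}$.

Section~\ref{sec:half} shows that this factor is best possible.
The group $\SL(2,N)$ is the product of a cyclic group of order $N+1$ and the group of upper triangular matrices.
One triangular involution preserves every orbit of the cyclic group on vectors, and this makes half of the triangular matrices redundant.

Section~\ref{sec:prime} treats a single system of odd prime dimension $p$.
Here $\Cliff_p$ has $p^5-p^3$ elements and is itself a $2$-design.
No invariance hypothesis is needed in this case.

\begin{theorem}
\label{thm:prime}
Let $p$ be an odd prime, and let $\E$ be an ensemble in $\Cliff_p$ that is a $2$-design.
If $\E$ has no repeated elements then
\begin{align}
|\E|>\tfrac1{20}\,(p^5-p^3).
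\end{align}
If repetitions are allowed then $|\E|\ge\frac15\sqrt p\,(p^4-p^2)$.
\end{theorem}

The proof determines, modulo $p$, how many members of a Pauli mixing family lie on certain hyperplanes in the space of $2\times2$ matrices.
For a small family these counts have too little variance to take the required residues.
The strategy of combining such congruences with moment counts comes from finite geometry, where Ball, Govaerts and Storme~\cite{BGS} used it to classify the ovoids of the quadric $Q(4,p)$.
For odd $q$, the subsets of $\SL(2,q)$ with $\lambda=1$ correspond to maximal partial ovoids of $Q(4,q)$ of size $q^2-1$~\cite{CDS}.
De Beule and G\'acs~\cite{DG} excluded these for non-prime $q$ by polynomial methods, and De Beule~\cite{DB} studied their intersection numbers modulo $p$.
Bamberg and Mattheus~\cite{BM} settled the prime case, and with it a conjecture of~\cite{CDS}.
The case $\lambda=1$ of our argument reproves their theorem (Remark~\ref{rem:BM}).
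What is new is the exclusion of every $\lambda\le p/20$.

In summary, this paper makes three contributions:
\begin{enumerate}
\item The exact minimum size, and indeed all possible sizes, of Pauli invariant Clifford $2$-designs on any number of qubits, with an explicit optimal design.
\item A lower bound on the frame potential of Pauli invariant ensembles that are too small to be designs.
\item The minimum size, up to an absolute constant, of a subset of the Clifford group in prime dimension that is a $2$-design.
\end{enumerate}

\section{Clifford Ensembles and Pauli Mixing}
\label{sec:clifford}

This section recalls the standard framework (see~\cite{GAE,Cleve,Can}).
Let $p$ be a prime, $N=p^m$ and $\omega\triangleq e^{2\pi\imath/p}$.
Vectors over finite fields are row vectors, $\tr$ is the trace of a matrix, and $\Tr$ is the trace from $\F_N$ to $\F_p$.

The space $V\triangleq\F_p^{2m}$ carries the symplectic form $\langle[a,b],[a',b']\rangle\triangleq ab'^T-ba'^T$.
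For $u=[a,b]\in V$ the \emph{Pauli matrix} $D(u)$ acts on the standard basis of $\mathbb C^N$ by $D(u)e_x\triangleq\omega^{bx^T}e_{x+a}$, where $x\in\F_p^m$.
These matrices form an orthogonal basis of the $N\times N$ matrices, and
\begin{align}
\label{eq:commute}
D(w)D(u)D(w)^\dagger=\omega^{\langle u,w\rangle}D(u).
\end{align}
The \emph{Clifford group} $\Cliff_N$ consists of the unitaries $g$, modulo scalars, that conjugate Pauli matrices to scalar multiples of Pauli matrices.
Each $g$ determines a matrix $F_g\in\Sp(2m,\F_p)$ such that $gD(u)g^\dagger$ is a multiple of $D(uF_g)$.
Every symplectic matrix occurs, and the operators lying over $F_g$ are the $N^2$ products $gD(w)$.

An ensemble is Pauli invariant if, for each $g$, the multiplicity of $gD(w)$ does not depend on $w$.
Equivalently, it is the ensemble $\E(S)$ of all operators lying over a multiset $S$ of symplectic matrices.
Note that $|\E(S)|=N^2|S|$.

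\begin{definition}
A nonempty multiset $S$ in $\Sp(2m,\F_p)$ is \emph{Pauli mixing} with \emph{index} $\lambda$ if, for all nonzero $u,v\in V$, exactly $\lambda$ members $F$ of $S$ satisfy $uF=v$.
In this case $|S|=\lambda(N^2-1)$.
\end{definition}

\begin{definition}
The \emph{twirl} and the \emph{frame potential} of an ensemble $\E$ are
\begin{align}
\T_\E(X)&\triangleq\frac1{|\E|}\sum_{g\in\E}g^{\otimes2}X(g^\dagger)^{\otimes2},\\
\mathcal P(\E)&\triangleq\frac1{|\E|^2}\sum_{g,h\in\E}|\tr(g^\dagger h)|^4.
\end{align}
The ensemble is a \emph{unitary $2$-design} if $\T_\E$ equals the twirl $\T$ defined by the Haar measure.
\end{definition}

The Haar twirl is the orthogonal projection onto the span of the identity and the swap operator.
Put $B_u\triangleq D(u)\otimes D(u)^\dagger$.
The identity is $B_0$ and the swap operator is $\frac1N\sum_uB_u$, so that $\T(B_0)=B_0$ and
\begin{align}
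\label{eq:haar1}
\T(B_u)&=\frac1{N^2-1}\sum_{v\ne0}B_v&&(u\ne0),\\
\label{eq:haar2}
\T(D(u)\otimes D(v)^\dagger)&=0&&(u\ne v).
\end{align}
Expanding the Hilbert--Schmidt norm of the linear map $\T_\E$ gives $\|\T_\E\|^2=\mathcal P(\E)$.
Since $\T$ is a projection of rank $2$ and $\T\T_\E=\T_\E\T=\T$, we obtain the criterion of~\cite{GAE},
\begin{align}
\label{eq:potential}
\mathcal P(\E)=2+\|\T_\E-\T\|^2.
\end{align}

\begin{lemma}
\label{lem:mixing}
The ensemble $\E(S)$ is a $2$-design if and only if $S$ is Pauli mixing.
For every $S$,
\begin{align}
\label{eq:agree}
\mathcal P(\E(S))=\frac1{|S|^2}\sum_{F,F'\in S}|\{u\in V\colon uF=uF'\}|.
\end{align}
\begin{IEEEproof}
By~\eqref{eq:commute}, conjugation by $D(w)^{\otimes2}$ multiplies $D(u)\otimes D(v)^\dagger$ by $\omega^{\langle u-v,w\rangle}$.
Averaging over $w$ shows that $\T_{\E(S)}$ annihilates this operator when $u\ne v$.
Conjugation by $g^{\otimes2}$ sends $B_u$ to $B_{uF_g}$, because the two scalar factors cancel.
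Thus $\T_{\E(S)}$ acts on the operators $B_u$ as the average of the permutations $u\mapsto uF$ over $F\in S$.
Comparison with~\eqref{eq:haar1} and~\eqref{eq:haar2} proves the first claim.
The second follows because the inner product of two permutation matrices is the number of points on which the permutations agree.
\end{IEEEproof}
\end{lemma}

Read $a$ as a coordinate vector in a basis of $\F_N$ over $\F_p$, and $b$ as a coordinate vector in the trace-dual basis.
This identifies $V$ with $\F_N^2$ and the symplectic form with $\Tr(ab'-ba')$.
Hence $\SL(2,N)$ is a subgroup of $\Sp(2m,\F_p)$.
It is transitive on nonzero vectors, so it is Pauli mixing with index $N$.
For $p=2$ the ensemble $\E(\SL(2,N))$ is the Kerdock design.
For $m=1$ it is the whole Clifford group.

\begin{lemma}
\label{lem:automatic}
Every $2$-design $\E$ whose elements lie over $\SL(2,N)$ is Pauli invariant.
\begin{IEEEproof}
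Fix $g$ lying over $F\in\SL(2,N)$, and let $\mu(w)$ be the multiplicity of $gD(w)$ in $\E$.
Given a nonzero $z\in V$, choose $u\notin\F_Nz$ and put $v=u-z$.
Then $u,v$ is a basis of $\F_N^2$, so $F$ is the only element of $\SL(2,N)$ that sends $(u,v)$ to $(uF,vF)$.
The coefficient of $D(uF)\otimes D(vF)^\dagger$ in $\T_\E(D(u)\otimes D(v)^\dagger)$ is therefore a nonzero multiple of $\sum_w\mu(w)\omega^{\langle z,w\rangle}$.
This coefficient vanishes by~\eqref{eq:haar2}.
Hence all nontrivial Fourier coefficients of $\mu$ are zero, and $\mu$ is constant.
\end{IEEEproof}
\end{lemma}

\section{Lower Bounds from Quadratic Forms}
\label{sec:forms}

In this section and the next, $p=2$.
We evaluate~\eqref{eq:agree} in a second basis, in which it becomes a sum of squares of integers with two prescribed averages.

\subsection{A Coset of $\text{RM}(1,2m)$}

\begin{definition}
Let $\Q$ be the set of functions $Q\colon V\to\F_2$ with
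\begin{align}
Q(u+v)=Q(u)+Q(v)+\langle u,v\rangle
\end{align}
for all $u,v\in V$.
For $F\in\Sp(2m,\F_2)$ define $Q^F\in\Q$ by $Q^F(u)\triangleq Q(uF)$.
\end{definition}

One member of $\Q$ is $Q_0([a,b])\triangleq ab^T$, and any two members differ by a linear function.
Thus $\Q$ consists of the $N^2$ quadratic forms $Q_w(u)\triangleq Q_0(u)+\langle u,w\rangle$.
These are the words of the coset $Q_0+\text{RM}(1,2m)$ that vanish at the origin.
The following facts are classical (see~\cite[Chapter 15]{MS} and~\cite{Inglis}).

\begin{lemma}
\label{lem:forms}
\begin{enumerate}
\item[(a)] The set $\Q$ is the union of two classes $\Q_+,\Q_-$ of sizes $n_\pm\triangleq N(N\pm1)/2$, and each class is preserved by every map $Q\mapsto Q^F$.
\item[(b)] For all $F,F'\in\Sp(2m,\F_2)$,
\begin{align*}
|\{u\in V\colon uF=uF'\}|=|\{Q\in\Q\colon Q^F=Q^{F'}\}|.
\end{align*}
\end{enumerate}
\begin{IEEEproof}
(a) We have $\sum_u(-1)^{Q_0(u)}=N$, so $Q_0$ takes the value $0$ at $n_+$ points and the value $1$ at $n_-$ points.
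Since $Q_w(u)=Q_0(u+w)+Q_0(w)$, we get
\begin{align*}
\sum_u(-1)^{Q_w(u)}=(-1)^{Q_0(w)}N.
\end{align*}
Let $\Q_\pm$ consist of the forms for which this sum is $\pm N$, that is, the words of weight $(N^2\mp N)/2$.
These classes have the stated sizes, and $Q^F$ has the same weight as $Q$.

(b) Define the operator $\Pi_F$ on $\mathbb R^V$ by $(\Pi_Ff)(u)\triangleq f(uF)$.
In the standard basis, $\tr(\Pi_F^T\Pi_{F'})$ is the left side.
The $N^2$ vectors $f_Q\triangleq\frac1N[(-1)^{Q(u)}]_{u\in V}$ are orthonormal, because distinct members of $\Q$ differ by a nonzero linear function.
Since $\Pi_Ff_Q=f_{Q^F}$, the same trace computed in this basis is the right side.
\end{IEEEproof}
\end{lemma}

\subsection{The Frame Potential}

\begin{theorem}
\label{thm:potential}
Let $S$ be a multiset of $M\ge1$ matrices in $\Sp(2m,\F_2)$, and let $r_\pm$ be the remainder of $M$ on division by $n_\pm$.
Then
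\begin{align}
\label{eq:bound}
\mathcal P(\E(S))\ge2+\frac{r_+(n_+-r_+)+r_-(n_--r_-)}{M^2}.
\end{align}
In particular, if $\mathcal P(\E(S))=2$ then $n_+$ and $n_-$ both divide $M$.
\begin{IEEEproof}
Let $c(Q,Q')$ be the number of members $F$ of $S$ with $Q^F=Q'$.
By~\eqref{eq:agree} and Lemma~\ref{lem:forms},
\begin{align*}
M^2\,\mathcal P(\E(S))=\sum_{\epsilon=\pm}\ \sum_{Q,Q'\in\Q_\epsilon}c(Q,Q')^2.
\end{align*}
Fix $Q\in\Q_\epsilon$.
The $n_\epsilon$ integers $c(Q,Q')$, for $Q'\in\Q_\epsilon$, add up to $M$.
The sum of their squares is least when any two differ by at most one, and this gives
\begin{align*}
\sum_{Q'\in\Q_\epsilon}c(Q,Q')^2\ge\frac{M^2+r_\epsilon(n_\epsilon-r_\epsilon)}{n_\epsilon}.
\end{align*}
Summing over the $n_\epsilon$ forms $Q$ and over $\epsilon$ proves~\eqref{eq:bound}.
\end{IEEEproof}
\end{theorem}

A small integer cannot be close to a multiple of $n_+$ and to a multiple of $n_-$ at once.
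This has the following consequence.

\begin{corollary}
\label{cor:approx}
If $\E$ is a Pauli invariant ensemble on $m$ qubits and $|\E|\le(N^5-N^3)/8$, then
\begin{align}
\mathcal P(\E)-2\ge\frac{N^3}{6|\E|}.
\end{align}
\begin{IEEEproof}
Put $M=|\E|/N^2$ and $M_0=(N-1)n_+=(N+1)n_-$, so that $2M\le M_0/2$.
Choose integers $a_\pm\equiv M\pmod{n_\pm}$ with $|a_\pm|\le n_\pm/2$.
Since $2M=(N+1)M-(N-1)M$, we have
\begin{align*}
2M\equiv(N+1)a_--(N-1)a_+\pmod{M_0}.
\end{align*}
Every integer congruent to $2M$ modulo $M_0$ has absolute value at least $2M$.
Hence $|a_+|+|a_-|\ge2M/(N+1)$.
Also $r_\pm(n_\pm-r_\pm)=|a_\pm|(n_\pm-|a_\pm|)\ge|a_\pm|\,n_-/2$.
Now~\eqref{eq:bound} gives
\begin{align*}
\mathcal P(\E)-2\ge\frac{N(N-1)}{2(N+1)M}\ge\frac N{6M},
\end{align*}
as required.
\end{IEEEproof}
\end{corollary}

\begin{remark}
For ensembles of size about $N^4$ the corollary is sharp up to a constant factor.
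Let $S$ consist of the $N^2-N$ matrices in $\SL(2,N)$ with a given irreducible characteristic polynomial.
Exactly one of them sends $u\ne0$ to $v$ when $v\notin\F_Nu$, and none does otherwise.
Thus~\eqref{eq:agree} gives $\mathcal P(\E(S))=2+1/N$.
\end{remark}

\section{Optimal Designs from the Kerdock Design}
\label{sec:half}

We now construct a Pauli mixing set with index $N/2$.
Identify $V$ with $\F_N^2$ as in Section~\ref{sec:clifford}, and fix $\nu\in\F_N$ with $\Tr(\nu)=1$.
The polynomial $X^2+X+\nu$ is irreducible over $\F_N$.
Let $\theta$ be a root, and identify $[a,b]\in V$ with $a\theta+b\in\F_{N^2}$.
The norm from $\F_{N^2}$ to $\F_N$ becomes
\begin{align}
\Nm([a,b])=\nu a^2+ab+b^2,
\end{align}
and it vanishes only at the origin.

Let $K$ be the group of multiplications by elements of norm $1$.
It is cyclic of order $N+1$, and it lies in $\SL(2,N)$ because the determinant of a multiplication is its norm.
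Given nonzero $u,v\in V$, there is exactly one $R\in K$ with $uR=v$ if $\Nm(u)=\Nm(v)$, and there is none otherwise.
We also need the elementary matrices
\begin{align}
T_x\triangleq\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad
L_c\triangleq\begin{bmatrix}c&0\\0&c^{-1}\end{bmatrix}.
\end{align}

\begin{definition}
Let $H\subset\F_N$ contain exactly one element of each pair $\{x,x+1\}$.
The \emph{half Kerdock design} is $\E(S_0)$, where
\begin{align}
\label{eq:half}
S_0\triangleq\{RT_xL_c\colon R\in K,\ x\in H,\ c\in\F_N^*\}.
\end{align}
\end{definition}

\begin{theorem}
\label{thm:half}
The set $S_0$ has $(N^3-N)/2$ elements and is Pauli mixing with index $N/2$.
\begin{IEEEproof}
The matrices $T_xL_c$ are distinct and upper triangular.
An upper triangular element of $K$ has an eigenvalue in $\F_N$, so it is multiplication by some $\gamma\in\F_N$ with $\gamma^2=1$, and hence it is the identity.
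Therefore the $(N+1)\cdot\frac N2\cdot(N-1)$ products in~\eqref{eq:half} are distinct.

Fix nonzero vectors $u$ and $v=[a,b]$, and put $\rho=\Nm(u)\ne0$.
The equation $uRT_xL_c=v$ is equivalent to
\begin{align*}
uR=vL_c^{-1}T_x=[a/c,\ bc+xa/c].
\end{align*}
The number of solutions $(R,x,c)$ is thus the number of pairs $(x,c)$ for which the vector on the right has norm $\rho$, that is,
\begin{align*}
(\nu+x+x^2)\,a^2/c^2+ab+b^2c^2=\rho.
\end{align*}
The map $x\mapsto x+x^2$ has kernel $\{0,1\}$, and its image is the set of elements of trace $0$.
So as $x$ runs through $H$, the element $y=\nu+x+x^2$ runs once through the $N/2$ elements of trace $1$.
Likewise $\beta=c^2$ runs once through $\F_N^*$.
We must count the pairs $(y,\beta)$ with $\Tr(y)=1$, $\beta\ne0$ and
\begin{align*}
ya^2/\beta+ab+b^2\beta=\rho.
\end{align*}
There are two cases.
\begin{itemize}
\item[(i)] $a=0$: Then $b\ne0$ and $\beta=\rho/b^2$, while $y$ is arbitrary.
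This gives $N/2$ pairs.
\item[(ii)] $a\ne0$: Then $y=\beta\rho/a^2+(\beta b/a)+(\beta b/a)^2$, and so $\Tr(y)=\Tr(\beta\rho/a^2)$.
This trace is $1$ for exactly $N/2$ values of $\beta$, all of them nonzero.
\end{itemize}
In both cases exactly $N/2$ members of $S_0$ send $u$ to $v$.
\end{IEEEproof}
\end{theorem}

To sample from the design, choose $R$, $x$, $c$ and a Pauli matrix independently and uniformly.
In a polynomial basis of $\F_N$ one can take $H$ to be the elements with constant term zero.
Every sampled operator belongs to the Kerdock design, so the circuits of~\cite{Cleve,Can} apply to it unchanged.

\begin{remark}
By Lemma~\ref{lem:automatic}, every ensemble inside the Kerdock design that is a $2$-design is Pauli invariant.
Hence every proper subset of the Kerdock design that is a $2$-design contains exactly half of its elements.
\end{remark}

\section{Clifford $2$-Designs in Prime Dimension}
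\label{sec:prime}

Let $N=p$ be an odd prime, so that the symplectic group is $\SL(2,p)$.
Throughout this section $S$ is a Pauli mixing multiset with index $\lambda$ and size $M=\lambda(p^2-1)$.
Write $s(F)$ for the multiplicity of $F$ in $S$, and put $\sigma\triangleq\sum_Fs(F)^2$.

\begin{definition}
For a nonzero $2\times2$ matrix $A$ over $\F_p$ and for $t\in\F_p$, let $\tau(A,t)$ be the number of members $F$ of $S$ with $\tr(AF)=t$, and let
\begin{align}
\Delta(A,t)\triangleq\tau(A,t)-\lambda(p-1).
\end{align}
The pair $(A,t)$ is \emph{elliptic} if $t^2-4\det A$ is a nonsquare in $\F_p$.
Note that this forces $\det A\ne0$.
\end{definition}

We find the residue of $\Delta(A,t)$ modulo $p$ for every elliptic pair, and then compare it with the first two moments of $\Delta$.

\subsection{Congruences and Moments}

\begin{lemma}
\label{lem:congruence}
If $(A,t)$ is elliptic and $\delta=\det A$, then
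\begin{align}
\Delta(A,t)\equiv\lambda\,(t^2/\delta-2)\pmod p.
\end{align}
\begin{IEEEproof}
For a $2\times2$ matrix $Y$ over $\F_p$, let $k(Y)$ be the number of nonzero vectors $u$ with $uY=0$.
This number is $0$ if $Y$ is invertible, and it is $p-1$ or $p^2-1$ otherwise.
Thus $k(Y)\equiv(\det Y)^{p-1}-1\pmod p$.

Let $Z$ be any $2\times2$ matrix over $\F_p$.
Counting the pairs $(u,F)$ with $u\ne0$, $F\in S$ and $uF=uZ$ gives
\begin{align*}
\sum_Fs(F)\,k(Z-F)=\lambda\,(p^2-1-k(Z)).
\end{align*}
Reduce modulo $p$ and use $M\equiv-\lambda$ to obtain
\begin{align}
\label{eq:identity}
\sum_Fs(F)\det(Z-F)^{p-1}=-\lambda\left(1+(\det Z)^{p-1}\right).
\end{align}
Both sides are polynomials over $\F_p$ of degree at most $p-1$ in each of the four entries of $Z$.
Since they agree on $\F_p^4$, they are the same polynomial.
Hence~\eqref{eq:identity} also holds for matrices $Z$ over $\F_{p^2}$.

The polynomial $\delta X^2-tX+1$ is irreducible over $\F_p$.
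Let $z$ and $z^p$ be its roots, so that $z+z^p=t/\delta$ and $z^{p+1}=1/\delta$.
Take $Z=z\delta A^{-1}$.
Then $\det Z=\delta z^2$, and since $\det F=1$,
\begin{align*}
\det(Z-F)=\delta z^2-z\tr(AF)+1=z\,(t-\tr(AF)).
\end{align*}
The factor $t-\tr(AF)$ lies in $\F_p$, so~\eqref{eq:identity} becomes
\begin{align*}
z^{p-1}\,(M-\tau(A,t))=-\lambda\,(1+z^{2(p-1)}).
\end{align*}
Therefore, in $\F_{p^2}$,
\begin{align*}
\tau(A,t)-M&=\lambda\,(z^{p-1}+z^{1-p})\\
&=\lambda\left(\frac{(z+z^p)^2}{z^{p+1}}-2\right)=\lambda\,(t^2/\delta-2).
\end{align*}
The result follows because $M\equiv\lambda(p-1)\pmod p$.
\end{IEEEproof}
\end{lemma}

For example, the subgroup of order $120$ in $\SL(2,11)$ has $\lambda=1$.
It has $30$ elements of trace $0$, $20$ of trace $1$, and none of trace $5$.
These numbers are congruent to $t^2-3$ modulo $11$, as the lemma requires for $A=I_2$.

\begin{lemma}
\label{lem:moments}
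\begin{enumerate}
\item[(a)] If $t^2-4\delta$ is a nonsquare, then $\Delta(A,t)$ has average zero over the $p(p^2-1)$ matrices $A$ with determinant $\delta$.
\item[(b)] The sum of $\Delta(A,t)^2$ over all elliptic pairs is
\begin{align}
p(p-1)^2\left(p\sigma-\lambda^2(p^2-1)\right).
\end{align}
\end{enumerate}
\begin{IEEEproof}
See Appendix~\ref{sec:moments}.
\end{IEEEproof}
\end{lemma}

\subsection{The Lower Bound}

For $r\in\F_p$, represented by an integer with $0\le r<p$, define $\varphi(r)\triangleq r(p-r)$.
Let $C$ be the set of $c\in\F_p$ for which $c^2-4$ is a nonsquare.
Its complement consists of the $(p+1)/2$ elements of the form $a+a^{-1}$ with $a\in\F_p^*$, so $|C|=(p-1)/2$.

\begin{lemma}
\label{lem:inequality}
We have
\begin{align}
\label{eq:upper}
\sum_{c\in C}\varphi(\lambda c)\le(p-1)\left(\frac{p\sigma}{p^2-1}-\lambda^2\right).
\end{align}
Consequently, if $p$ does not divide $\lambda$, then
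\begin{align}
\label{eq:lower}
\frac{p\sigma}{p^2-1}-\lambda^2\ge\frac{(p-3)(5p+2)}{96}.
\end{align}
\begin{IEEEproof}
An integer $x\equiv r\pmod p$ satisfies $(x-r)(x-r+p)\ge0$, which can be written as
\begin{align*}
x^2+(p-2r)x\ge\varphi(r).
\end{align*}
Thus a list of such integers with average zero has mean square at least $\varphi(r)$.

Given $c\in C$ and $t\in\F_p^*$, put $\delta=t^2/(c+2)$.
Then $t^2-4\delta=t^2(c^2-4)/(c+2)^2$ is a nonsquare, and $t^2/\delta-2=c$.
By Lemma~\ref{lem:congruence} and part (a) of Lemma~\ref{lem:moments},
\begin{align*}
\sum_{\det A=\delta}\Delta(A,t)^2\ge p(p^2-1)\,\varphi(\lambda c).
\end{align*}
Distinct pairs $(c,t)$ give distinct pairs $(\delta,t)$.
Summing over them, and applying part (b) of Lemma~\ref{lem:moments}, proves~\eqref{eq:upper}.

If $p$ does not divide $\lambda$, the $(p-1)/2$ residues $\lambda c$ are distinct.
Represent them in $(-p/2,p/2)$ and list them by increasing absolute value, starting from position $0$.
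The residue in position $j$ has absolute value at least $j/2$.
Now $\varphi(-r)=\varphi(r)$, and $x(p-x)$ is increasing on $[0,p/2]$.
Hence
\begin{align*}
\sum_{c\in C}\varphi(\lambda c)&\ge\sum_{j=0}^{(p-3)/2}\frac j2\left(p-\frac j2\right)\\
&=\frac{(p-1)(p-3)(5p+2)}{96},
\end{align*}
and~\eqref{eq:lower} follows.
\end{IEEEproof}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:prime}]
By Lemmas~\ref{lem:automatic} and~\ref{lem:mixing}, $\E=\E(S)$ for a Pauli mixing multiset $S$, and $|\E|=\lambda(p^4-p^2)$.

Suppose that $\E$ has no repeated elements, so that $\sigma=M$.
We must show that $\lambda>p/20$.
Assume instead that $\lambda\le p/20$.
Then $p\ge23$, and~\eqref{eq:lower} reads
\begin{align*}
96\,\lambda(p-\lambda)\ge5p^2-13p-6.
\end{align*}
For $p=23$ and $p=29$ we must have $\lambda=1$, and this inequality becomes $2112\ge2340$ and $2688\ge3822$, both false.
For $p\ge31$ the left side is at most $96\cdot\frac{19}{400}p^2=4.56p^2$.
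This is smaller than the right side, since $0.44p^2>13p+6$ for $p\ge31$.
Hence $\lambda>p/20$.

With repetitions allowed, we must show that $\lambda\ge\sqrt p/5$.
This is immediate if $p<25$ or if $p$ divides $\lambda$, so assume that neither holds.
Pauli mixing implies $s(F)\le\lambda$ for every $F$, and so $\sigma\le\lambda M$.
Now~\eqref{eq:lower} gives
\begin{align*}
\lambda^2\ge\frac{(p-3)(5p+2)}{96(p-1)}\ge\frac p{25},
\end{align*}
where the last step is equivalent to $29p^2\ge229p+150$, which holds for $p\ge9$.
\end{IEEEproof}

\begin{remark}
\label{rem:BM}
For $\lambda=1$ the right side of~\eqref{eq:upper} is $(p-1)^2$.
For $p=13,17,19$ the sets $C$ are $\{\pm3,\pm5,\pm6\}$, $\{\pm1,\pm3,\pm4,\pm7\}$ and $\{0,\pm4,\pm5,\pm6,\pm8\}$.
The left sides are $224$, $360$ and $592$, and each is too large.
Together with Theorem~\ref{thm:prime} this recovers the result of~\cite{BM} that $\lambda=1$ is impossible for $p\ge13$.
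For $p=11$, where an example exists, the inequality reads $80\le100$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We showed that the smallest Pauli invariant Clifford $2$-design on $m$ qubits has exactly $(N^5-N^3)/2$ elements, and that it can be found inside the Kerdock design.
In odd prime dimension we showed that no subset of the Clifford group improves on the whole group by a factor of $20$.
In both settings the optimal exponent is $5$, so these designs cannot approach the general lower bound of~\cite{GAE}.

Our lower bounds concern uniformly sampled Clifford ensembles, and they do not decide whether that general bound is tight for arbitrary unitaries.
They do not bound the number of distinct operators in a weighted design, and they do not cover qubit ensembles without Pauli invariance or dimensions $p^m$ with $p$ odd and $m\ge2$.
We also do not know whether, for large $p$, any proper subset of $\Cliff_p$ is a $2$-design.

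\appendices

\section{Proof of Lemma~\ref{lem:moments}}
\label{sec:moments}

(a) A matrix with the irreducible characteristic polynomial $X^2-tX+\delta$ has a nonzero upper right entry.
Its first row is otherwise arbitrary, and determines the second row.
So there are $p(p-1)$ such matrices.
For each $F\in\SL(2,p)$ it follows that $p(p-1)$ matrices $A$ of determinant $\delta$ satisfy $\tr(AF)=t$.
The average of $\tau(A,t)$ is therefore
\begin{align*}
\frac{M\,p(p-1)}{p(p^2-1)}=\lambda(p-1).
\end{align*}

(b) We sum over all $p(p^4-1)$ pairs $(A,t)$ with $A\ne0$, and then subtract the pairs that are not elliptic.
The equation $\tr(A(F-F'))=0$ has $p^3-1$ nonzero solutions $A$ if $F\ne F'$, and $p^4-1$ if $F=F'$.
Thus
\begin{align*}
\sum_{A,t}\tau(A,t)^2&=(p^3-1)M^2+p^3(p-1)\sigma,\\
\sum_{A,t}\tau(A,t)&=(p^4-1)M.
\end{align*}
Substituting $M=\lambda(p^2-1)$, and using the identity
\begin{align*}
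(p+1)^2(p^3-1)-(p+2)(p^4-1)=(p-1)^2(p+1),
\end{align*}
we obtain
\begin{align}
\label{eq:total}
\frac1{p-1}\sum_{A,t}\Delta(A,t)^2=p^3\sigma+\lambda^2(p^2-1)(p-1)^2.
\end{align}
There are three kinds of pairs that are not elliptic.
For each kind we compute the contribution to the left side of~\eqref{eq:total}.

\emph{(i) $A$ has rank one.}
There are $(p-1)(p+1)^2$ such matrices.
Write $A=y^Tu$ with $u,y\ne0$, so that $\tr(AF)=uFy^T$.
As $F$ runs through $S$, the vector $uF$ takes each nonzero value $\lambda$ times.
Hence $\Delta(A,0)=0$, and $\Delta(A,t)=\lambda$ for $t\ne0$.
The contribution is $\lambda^2(p^2-1)(p+1)$.

In the other two cases $\delta=\det A$ is nonzero, and $X^2-tX+\delta$ has a root $a\in\F_p^*$.
Then $\tr(AF)=t$ if and only if $a$ is an eigenvalue of $FA$.
The equation $uFA=au$ says that $uF=auA^{-1}$.
By Pauli mixing it holds for exactly $\lambda(p^2-1)$ pairs $(u,F)$ with $u\ne0$ and $F\in S$.

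\emph{(ii) The roots are distinct.}
Each $F$ counted by $\tau(A,t)$ accounts for $p-1$ vectors $u$.
Hence $\tau(A,t)=\lambda(p+1)$ and $\Delta(A,t)=2\lambda$.
There are $(p-1)(p-2)/2$ choices for the set of roots, and then $p(p^2-1)$ choices for $A$.
The contribution is $2\lambda^2(p^2-1)\,p(p-2)$.

\emph{(iii) The root is repeated.}
Now $\delta=a^2$, and these pairs $(A,t)$ correspond bijectively to the pairs $(a,F_0)$ with $a\in\F_p^*$ and $F_0=aA^{-1}\in\SL(2,p)$.
The matrix $F_0$ accounts for $p^2-1$ vectors $u$, and every other $F$ counted by $\tau(A,t)$ accounts for $p-1$.
Hence $\tau(A,t)=\lambda(p+1)-p\,s(F_0)$, and the contribution is
\begin{align*}
\sum_{F_0}(2\lambda-p\,s(F_0))^2&=4\lambda^2p(p^2-1)-4\lambda pM+p^2\sigma\\
&=p^2\sigma.
\end{align*}

Subtract the three contributions from~\eqref{eq:total}.
Since $(p-1)^2-(p+1)-2p(p-2)=-p(p-1)$, what remains is
\begin{align*}
p^2(p-1)\sigma-\lambda^2(p^2-1)\,p(p-1).
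\end{align*}
Multiplying by $p-1$ gives the stated sum.\hfill\IEEEQED

\end{document}
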